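\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\os}{{\overline{\sigma}}}
\newcommand{\lpso}{L^p_{\os}(\Omega)}
\newcommand{\divH}{\operatorname{div}_H}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A product formula for the hydrostatic Stokes semigroup]
{A Product Formula for the Hydrostatic Stokes Semigroup and the
Primitive Equations with Rough Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q35; Secondary: 47D06, 76D03, 86A05.}
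\keywords{primitive equations, hydrostatic Stokes semigroup, no-slip
condition, rough initial data}

\begin{document}

\begin{abstract}
Consider the three-dimensional primitive equations in a horizontally
periodic layer with a no-slip bottom and a Neumann condition at the top.
Giga, Gries, Hieber, Hussein and Kashiwabara proved that there is a unique
global strong solution for all solenoidal data in $C(\T^2;L^p(-h,0))$,
$p>3$, and for perturbations of such data which are small in
$L^\infty(\T^2;L^p(-h,0))$. This article gives a short proof. It rests on an
exact formula: the hydrostatic Stokes semigroup is the heat semigroup minus a
single product of a horizontal and a vertical operator. The horizontal factor
loses a logarithm of $t$. The vertical factor, whose Laplace transform has
rank one, gains a power of $t$. The semigroup estimates then follow from
Young's inequality, for every $p\in(1,\infty)$, and one contraction argument
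leads from rough data to the known global theory for smooth data.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The primitive equations describe large scale flows in the ocean and the
atmosphere. They arise from the Navier--Stokes system when the vertical
momentum equation is replaced by the hydrostatic law, and their mathematical
study began with Lions, Temam and Wang \cite{LTW}. Cao and Titi \cite{CT}
showed that in three dimensions $H^1$-data of any size give rise to a global
strong solution. Kukavica and Ziane \cite{KZ} obtained the same conclusion
for a no-slip bottom.

Two lines of work have lowered the regularity required of the data. The
first concerns weak solutions. Their uniqueness was proved for continuous
data by Kukavica, Pei, Rusin and Ziane \cite{KPRZ}, and for a class of
discontinuous data by Li and Titi \cite{LT}. The second uses semigroups.
Hieber and Kashiwabara \cite{HK} treated data in $H^{2/p,p}$, see also
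\cite{HHK}. Giga, Gries, Hieber, Hussein and Kashiwabara then reached the
spaces $L^\infty_HL^p_z$, which involve no derivatives: with $p=1$ for
Neumann conditions in \cite{G-N}, and with $p>3$ for a no-slip bottom in
\cite{G-DN}, see also the thesis \cite{Gries}.

The no-slip case is the harder one. There the hydrostatic Stokes operator $A$
is not a restriction of the Laplacian, and the pressure brings in a
horizontal singular integral $R$ which is unbounded on $L^\infty$. The core
of \cite{G-DN} is the proof of parabolic estimates in $L^\infty_HL^p_z$ for
$\partial_ze^{tA}\PP$ and $e^{tA}\PP\partial_z$, where $\PP$ is the
hydrostatic Helmholtz projection. That proof localizes the resolvent problem
by cut-off functions, establishes a local Calder\'on--Zygmund estimate with a
logarithmic loss, and analyses a dual problem driven by a regularized delta
function.

Our purpose is to give a simpler proof of the main theorems of \cite{G-DN}.
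It is based on the identity
\begin{equation}\label{eq:intro}
e^{tA}\PP=e^{t\Delta_H}\otimes e^{t\Delta_z}-Re^{t\Delta_H}\otimes K(t).
\end{equation}
Here $K(t)$ acts in the vertical variable alone. It is the inverse Laplace
transform of the rank one operator
\[
g\mapsto\frac{\int\psi_\lambda g\,dz}{\lambda\int\psi_\lambda\,dz}\,
\psi_\lambda,
\qquad
\psi_\lambda(z)=1-\frac{\cosh(\sqrt\lambda z)}{\cosh(\sqrt\lambda h)}.
\]
On $L^\infty$ the factor $Re^{t\Delta_H}$ has norm $O(|\log t|)$ as $t\to0$,
and the logarithm disappears after a horizontal derivative. On the other
hand, $\psi_\lambda$ is almost constant outside a boundary layer of width
$|\lambda|^{-1/2}$. In $L^p(-h,0)$ a vertical derivative on either side of
$K(t)$ therefore costs less than $t^{-1/2}$, by a power of $t$, and this
absorbs the logarithm. Thus \eqref{eq:intro} replaces Sections 5--7 of
\cite{G-DN}. It needs no localization, dual problem or $H^\infty$-calculus,
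and it applies for all $p\in(1,\infty)$.

The nonlinear argument also becomes shorter. In \cite{G-DN} one perturbs a
reference solution of the nonlinear problem, which is supplied by maximal
regularity theory in Besov spaces. We contract in a ball around a solution of
the linear problem. The same two inequalities give existence, uniqueness and
the gradient bound at $t=0$. From the theory of the primitive equations we
use only the two results in Proposition~\ref{prop:known}, namely the
resolvent estimate in $L^p(\Omega)$ and global solvability for data in
$W^{2,p}(\Omega)$. Both are prerequisites of \cite{G-DN} as well.

Several ingredients are borrowed. The time-weighted norms go back to Kato
\cite{Kato} and Giga \cite{Giga}. The splitting of the data into a smooth and
a small part, the basic bounds for the convection term and the use of the
product structure of the heat semigroup come from \cite{G-DN,G-N}. From
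\cite{G-N} we also take the treatment of Riesz transforms by integrating the
heat kernel in time, and the idea of interpolating between two forms of the
convection term, which is done there with fractional derivatives. Solving a
Stokes resolvent problem by a partial Fourier transform, as a heat part plus
a correction, is a classical method; see \cite{DHP} for the half space and
\cite{AS,FGK} for layers. What we add is the observation that in the
hydrostatic case the correction factorizes exactly. We are not aware of an
earlier occurrence of \eqref{eq:intro}.

Section~\ref{sec:pre} sets up the problem, and Section~\ref{sec:main}
contains the statements. Section~\ref{sec:heat} records estimates for heat
kernels. Formula \eqref{eq:intro} and its consequences are derived in
Section~\ref{sec:stokes}. The theorems are proved in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

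Let $h>0$, $J=(-h,0)$, $\T^2=\R^2/\mathbb Z^2$ and $\Omega=\T^2\times J$, so
that lateral periodicity is built into the domain. Points are written as
$(x,z)$, the index $H$ refers to $x$, and $\overline f=h^{-1}\int_Jf\,dz$.
Put
\[
w(f)=-\int_{-h}^z\divH f\,d\zeta,\qquad u(f)=(f,w(f)),\qquad
N(f,g)=(u(f)\cdot\nabla)g.
\]
The primitive equations for the horizontal velocity $v$, with values in
$\R^2$, and the pressure $\pi=\pi(x,t)$ read
\begin{equation}\label{eq:PE}
\begin{gathered}
\partial_tv-\Delta v+N(v,v)+\nabla_H\pi=0,\qquad \divH\overline v=0,\\
v|_{z=-h}=0,\qquad \partial_zv|_{z=0}=0,\qquad v(0)=a.
\end{gathered}
\end{equation}

Unless stated otherwise, $p\in(1,\infty)$ and $1/p+1/p'=1$. We write
$|\cdot|_r$ for the norm of $L^r(J)$ and set
\[
Y=L^\infty(\T^2;L^p(J)),\qquad X=C(\T^2;L^p(J)),\qquad
\norm f=\operatorname*{ess\,sup}_{x\in\T^2}|f(x,\cdot)|_p.
\]
Thus $Y=L^\infty_HL^p_z(\Omega)\hookrightarrow L^p(\Omega)$. The number of
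components of a function is suppressed in the notation.

Let $R$ be the projection onto gradient fields on $\T^2$. It is the Fourier
multiplier with symbol $R_k=kk^T/|k|^2$ for $k\in2\pi\mathbb Z^2\setminus\{0\}$
and $R_0=0$. By the Calder\'on--Zygmund and Schauder estimates it is bounded
on $L^p(\T^2)$ and on $C^{0,\alpha}(\T^2)$, $0<\alpha<1$. The
\emph{hydrostatic Helmholtz projection} $\PP f=f-R\overline f$ maps
$L^p(\Omega)$ onto
\[
\lpso=\{f\in L^p(\Omega):R\overline f=0\}
=\{f\in L^p(\Omega):\divH\overline f=0\}.
\]
We put $X_\os=X\cap\lpso$ and $Y_\os=Y\cap\lpso$. The \emph{hydrostatic
Stokes operator} in $\lpso$ is
\[
A=\PP\Delta,\qquad
D(A)=\{v\in W^{2,p}(\Omega)\cap\lpso: v|_{z=-h}=0,\ \partial_zv|_{z=0}=0\}.
\]
A \emph{strong solution} is a function
\[
v\in C([0,\infty);\lpso)\cap C^1((0,\infty);L^p(\Omega))
\cap C((0,\infty);W^{2,p}(\Omega))
\]
which satisfies \eqref{eq:PE} for some $\pi$. For $v$ in this class,
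\eqref{eq:PE} means that $v(0)=a$, $v(t)\in D(A)$ for $t>0$, and
\begin{equation}\label{eq:abstract}
\partial_tv=Av-\PP N(v,v).
\end{equation}

We quote two known results. Part a) is \cite[Theorem 3.1]{HK}. Part b) goes
back to \cite[Theorem 6.1]{HK}. We use it in the form of
\cite[Theorems 3.1 b) and 3.2]{HHK}, with zero forces, temperature and
salinity.

\begin{proposition}\label{prop:known}
\textup{a)} Let $\omega\in(0,\pi)$. If $\lambda=0$ or
$|\arg\lambda|\le\omega$, then $\lambda-A$ is invertible and
\[
|\lambda|\,\norm{(\lambda-A)^{-1}f}_{L^p(\Omega)}
+\norm{(\lambda-A)^{-1}f}_{W^{2,p}(\Omega)}\le C_\omega\norm f_{L^p(\Omega)},
\qquad f\in\lpso.
\]
Hence $A$ generates a strongly continuous, exponentially stable, analytic
semigroup of angle $\pi/2$ on $\lpso$.

\textup{b)} For $a\in D(A)$ there is a strong solution
$v\in C^1([0,\infty);\lpso)\cap C([0,\infty);D(A))$. As $t\to\infty$, the
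norm $\norm{\Delta v(t)}_{L^p(\Omega)}$, and hence
$\norm{v(t)}_{W^{2,p}(\Omega)}$, decays exponentially.
\end{proposition}

We abbreviate $S(t)=e^{tA}\PP$. For a first order derivative $\partial_j$,
the operator $S(t)\partial_j$ is defined on $C_c^\infty(\Omega)$ and extended
to $L^p(\Omega)$ by continuity, which Proposition~\ref{prop:est} allows. By
density, the extension maps $f$ to $S(t)(\partial_jf)$ whenever
$f,\partial_jf\in L^p(\Omega)$, provided that $f$ vanishes at $z=-h$ and
$z=0$ in the case $\partial_j=\partial_z$. Operators on $L^p(J)$ with a
derivative on the right are understood in the same way.

\section{Main results}\label{sec:main}

The first two statements are Theorems 3.1 and 3.2 of \cite{G-DN}.

\begin{theorem}\label{thm:main}
Let $p\in(3,\infty)$ and $a\in X_\os$. Then \eqref{eq:PE} has exactly one
strong solution such that
\[
v\in C([0,\infty);X_\os),\qquad t^{1/2}\nabla v\in L^\infty((0,\infty);X),
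\qquad \lim_{t\to0+}t^{1/2}\norm{\nabla v(t)}=0.
\]
The pressure is determined up to a constant at each time. When normalized to
have mean zero, it lies in $C((0,\infty);C^{1,\alpha}(\T^2))$ for
$0<\alpha<1-3/p$.
\end{theorem}

\begin{theorem}\label{thm:pert}
Let $p\in(3,\infty)$. There are $C_0,C_1>0$, depending only on $p$ and $h$,
with the following property. If $a=a_1+a_2$ with $a_1\in X_\os$,
$a_2\in Y_\os$ and $\norm{a_2}\le C_0$, then \eqref{eq:PE} has exactly one
strong solution such that
\[
v\in L^\infty((0,\infty);Y),\quad t^{1/2}\nabla v\in L^\infty((0,\infty);X),
\quad \limsup_{t\to0+}t^{1/2}\norm{\nabla v(t)}\le C_1\norm{a_2}.
\]
The assertions of Theorem~\ref{thm:main} on the pressure remain true.
\end{theorem}

The third statement contains \cite[Theorem 3.4]{G-DN}, where $p>3$ is
assumed.

\begin{theorem}\label{thm:semigroup}
Let $p\in(1,\infty)$.

\textup{a)} The restriction of $e^{tA}$ to $X_\os$ is a strongly continuous,
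exponentially stable, analytic semigroup of angle $\pi/2$. It is generated by
the part of $A$ in $X_\os$.

\textup{b)} There are $C,\beta>0$ such that for all $t>0$, $f\in Y$ and
$\partial_i,\partial_j\in\{\partial_{x_1},\partial_{x_2},\partial_z\}$
\[
t^{1/2}\norm{\partial_iS(t)f}+t^{1/2}\norm{S(t)\partial_jf}
+t\norm{\partial_iS(t)\partial_jf}\le Ce^{-\beta t}\norm f.
\]
For $f\in Y_\os$ one also has $\norm{e^{tA}f}\le Ce^{-\beta t}\norm f$.

\textup{c)} If $f\in X_\os$, then $t^{1/2}\norm{\nabla e^{tA}f}\to0$ as
$t\to0+$.
\end{theorem}

\begin{remarks}
a) After a short time the solutions above are those of
Proposition~\ref{prop:known} b), so they decay exponentially. As in
\cite{G-DN}, their real analyticity for $t>0$ follows from
\cite[Theorem 3.3]{G-an}.

b) The condition $p>3$ enters only through the embedding
$W^{2,p}(\Omega)\hookrightarrow C^{1,\alpha}(\overline\Omega)$. The range
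$1<p\le3$ is treated in Remark~\ref{rem:smallp}.
\end{remarks}

\section{Linear estimates for the heat semigroups}\label{sec:heat}

In this section and the next, functions are complex valued. We fix
$\theta\in(0,\pi/2)$, let constants depend on $p$, $h$ and $\theta$, and put
\[
\Lambda=\{t\in\C:0<|t|\le2,\ |\arg t|\le\theta\},\qquad
\ell(t)=1+\bigl|\log|t|\bigr|.
\]
For a smooth scalar or matrix valued function $G$ on $\T^2$ and a bounded
operator $L$ on $L^p(J)$, acting componentwise, define
\[
(G\otimes L)f(x)=\int_{\T^2}G(x-y)\,Lf(y,\cdot)\,dy\in L^p(J).
\]
This operator is bounded from $L^p(\Omega)$ to $X$. By the inequalities of
Minkowski and Young,
\begin{equation}\label{eq:young}
\norm{(G\otimes L)f}_*\le\norm G_{L^1}\norm L_{\mathcal L(L^p(J))}\norm f_*.
\end{equation}
Here and below, $\norm\cdot_*$ stands for either of the norms $\norm\cdot$
and $\norm\cdot_{L^p(\Omega)}$. Horizontal derivatives on either side of
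$G\otimes L$ fall on $G$, and vertical ones fall on $L$.

The kernels of $e^{t\Delta_H}$ and $Re^{t\Delta_H}$ are
\[
G_t(x)=\sum_{k\in2\pi\mathbb Z^2}e^{-t|k|^2}e^{\ii k\cdot x},\qquad
G^R_t(x)=\sum_{k\in2\pi\mathbb Z^2}R_ke^{-t|k|^2}e^{\ii k\cdot x}.
\]
Let $\Delta_z$ be $\partial_z^2$ on $L^p(J)$ with the boundary conditions
$g(-h)=g'(0)=0$.

\begin{lemma}\label{lem:heat}
For $t\in\Lambda$, $n\in\{0,1,2\}$ and $m,m'\in\{0,1\}$,
\begin{gather}
\norm{\nabla_H^nG_t}_{L^1}\le C|t|^{-n/2},\qquad
|\partial_z^me^{t\Delta_z}\partial_z^{m'}g|_p\le C|t|^{-(m+m')/2}|g|_p,
\label{eq:heat}\\
\norm{G^R_t}_{L^1}\le C\ell(t),\qquad
\norm{\nabla_H^nG^R_t}_{L^1}\le C|t|^{-n/2}\quad\text{if }n\ge1.
\label{eq:riesz}
\end{gather}
\end{lemma}

\begin{proof}
A periodic heat kernel is the periodization of a Gaussian. Hence its
derivatives of any order $n$ have $L^1$-norm at most $C_n|t|^{-n/2}$ whenever
$|\arg t|\le\theta$. This gives the first bound. It also gives the second.
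Indeed, $e^{t\Delta_z}g$ is the heat flow of the $4h$-periodic extension of
$g$ which is odd about $-h$ and even about $0$. For $g\in C_c^\infty(J)$,
this extension of $g'$ is the derivative of the extension of $g$ with the
opposite parities.

Comparison of Fourier coefficients shows that
\[
G^R_t=G^R_{t+1}-\int_0^1\nabla_H^2G_{t+s}\,ds,
\]
where $\nabla_H^2$ is the Hessian. Each derivative of $G^R_{t+1}$ is bounded
uniformly in $t\in\Lambda$, and $|t+s|\ge(|t|+s)/2$. Therefore
$\norm{\nabla_H^nG_t^R}_{L^1}\le C+C\int_0^1(|t|+s)^{-1-n/2}\,ds$, which
implies \eqref{eq:riesz}.
\end{proof}

\section{Linear estimates for the hydrostatic Stokes semigroup}
\label{sec:stokes}

We first construct the vertical factor in \eqref{eq:intro}. Fix
$\omega\in(\pi/2+\theta,\pi)$ and put $\kappa=\frac12\min\{1/p,1/p'\}>0$.
For $|\arg\lambda|\le\omega$ and $|\lambda|\ge1$ let $\mu=\sqrt\lambda$ and
\[
\psi_\lambda(z)=1-\frac{\cosh\mu z}{\cosh\mu h},\qquad\text{so that}\qquad
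\psi_\lambda\in D(\Delta_z),\quad(\lambda-\Delta_z)\psi_\lambda=\lambda.
\]
We have $\operatorname{Re}\mu\ge c|\mu|\ge c$ with $c=\cos(\omega/2)>0$, and
so $2|\cosh\mu h|\ge(1-e^{-2ch})e^{h\operatorname{Re}\mu}$. It follows that
\[
|1-\psi_\lambda(z)|+|\mu|^{-1}|\psi_\lambda'(z)|\le Ce^{-c|\mu|(z+h)},
\qquad z\in J.
\]
The $L^r(J)$-norm of the right-hand side is at most $C|\mu|^{-1/r}$. Hence
\begin{equation}\label{eq:psi}
|1-\psi_\lambda|_r\le C|\lambda|^{-\kappa},\qquad
|\psi_\lambda|_r\le C,\qquad
|\psi_\lambda'|_r\le C|\lambda|^{1/2-\kappa},\qquad r\in\{p,p'\}.
\end{equation}
In particular, there is $\rho_0\ge1$ such that
$|\int_J\psi_\lambda\,dz|\ge h/2$ for $|\lambda|\ge\rho_0$. For these
$\lambda$ and for $t\in\Lambda$ set
\[
\widehat K(\lambda)g
=\frac{\int_J\psi_\lambda g\,dz}{\lambda\int_J\psi_\lambda\,dz}\,\psi_\lambda,
\qquad
K(t)=\frac1{2\pi\ii}\int_{\gamma_\rho}e^{\lambda t}\widehat K(\lambda)\,d\lambda.
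\]
Here $\rho\ge\rho_0$, and $\gamma_\rho$ is the boundary of
$\{|\lambda|>\rho,\ |\arg\lambda|<\omega\}$, running from
$\infty e^{-\ii\omega}$ to $\infty e^{\ii\omega}$. The integrand decays
exponentially, and by Cauchy's theorem $K(t)$ does not depend on $\rho$.

\begin{lemma}\label{lem:K}
For $t\in\Lambda$, $g\in L^p(J)$ and $m,m'\in\{0,1\}$,
\[
|\partial_z^mK(t)\partial_z^{m'}g|_p\le C|t|^{-(m+m')(1/2-\kappa)}|g|_p,
\qquad
|K(t)(g-\overline g)|_p\le C|t|^\kappa|g|_p.
\]
\end{lemma}

\begin{proof}
We may take $g\in C_c^\infty(J)$. Then
$\int_J\psi_\lambda g'=-\int_J\psi_\lambda'g$ and
$\int_J\psi_\lambda(g-\overline g)=\int_J(\psi_\lambda-1)(g-\overline g)$.
H\"older's inequality and \eqref{eq:psi} give
\[
|\partial_z^m\widehat K(\lambda)\partial_z^{m'}g|_p
\le C|\lambda|^{(m+m')(1/2-\kappa)-1}|g|_p,\qquad
|\widehat K(\lambda)(g-\overline g)|_p\le C|\lambda|^{-\kappa-1}|g|_p.
\]
Choose $\rho=2\rho_0/|t|$. By scaling,
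$\int_{\gamma_\rho}|e^{\lambda t}|\,|\lambda|^{s-1}|d\lambda|\le C_s|t|^{-s}$
for every $s\in\R$, and both bounds follow.
\end{proof}

\begin{proposition}[Product formula]\label{prop:formula}
For $t\in\Lambda$ one has, on $L^p(\Omega)$,
\begin{equation}\label{eq:formula}
S(t)=G_t\otimes e^{t\Delta_z}-G_t^R\otimes K(t).
\end{equation}
\end{proposition}

\begin{proof}
Both sides are bounded on $L^p(\Omega)$, so it suffices to consider
$f=e^{\ii k\cdot x}g(z)$ with $g\in L^p(J;\C^2)$. Take
$\rho>\max\{\rho_0,|k|^2\}$ and $\lambda\in\gamma_\rho$, and let
\[
\varphi=(\lambda-\Delta_z)^{-1}g-R_k\widehat K(\lambda)g\in D(\Delta_z).
\]
Since $1=\lambda^{-1}(\lambda-\Delta_z)\psi_\lambda$, two integrations by
parts give
\[
\int_J(\lambda-\Delta_z)^{-1}g\,dz=\frac1\lambda\int_J\psi_\lambda g\,dz
=\int_J\widehat K(\lambda)g\,dz.
\]
As $R_k^2=R_k$, we obtain $R_k\overline\varphi=0$, that is,
$e^{\ii k\cdot x}\varphi\in D(A)$. Moreover,
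$\xi=(\lambda-\Delta_z)\widehat K(\lambda)g$ is a constant vector, and
\[
(\lambda-|k|^2-\Delta)(e^{\ii k\cdot x}\varphi)
=e^{\ii k\cdot x}(\lambda-\Delta_z)\varphi=f-e^{\ii k\cdot x}R_k\xi.
\]
The last term is annihilated by $\PP$, and
$\lambda-|k|^2\notin(-\infty,0]$. Thus
\[
(\lambda-|k|^2-A)^{-1}\PP f
=e^{\ii k\cdot x}\bigl[(\lambda-\Delta_z)^{-1}g-R_k\widehat K(\lambda)g\bigr].
\]
Multiply by $(2\pi\ii)^{-1}e^{(\lambda-|k|^2)t}$ and integrate over
$\gamma_\rho$. The shifted contour $\gamma_\rho-|k|^2$ still surrounds
$(-\infty,0]$, so by Proposition~\ref{prop:known} a) the left-hand side
yields $e^{tA}\PP f$. The right-hand side yields
$e^{-t|k|^2}e^{\ii k\cdot x}[e^{t\Delta_z}g-R_kK(t)g]$, as claimed.
\end{proof}

\begin{proposition}\label{prop:est}
Let $t\in\Lambda$ and let $\nu,\nu'$ be multi-indices of length at most one.
Then $\partial^\nu S(t)\partial^{\nu'}$ is bounded from $L^p(\Omega)$ to $X$,
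and for $f\in Y$
\begin{align}
\norm{\partial^\nu S(t)\partial^{\nu'}f}_*
&\le C|t|^{-(|\nu|+|\nu'|)/2}\norm f_*&&\text{if }|\nu|+|\nu'|\ge1,
\label{eq:S1}\\
\norm{S(t)f}&\le C\ell(t)\norm f,\label{eq:S2}\\
\norm{S(t)f-(G_t\otimes e^{t\Delta_z})f}&\le C\ell(t)|t|^\kappa\norm f
&&\text{if }f\in Y_\os.\label{eq:S3}
\end{align}
\end{proposition}

\begin{proof}
The first assertion is clear from \eqref{eq:formula}. For the estimates we
apply \eqref{eq:young} and Lemmas~\ref{lem:heat} and~\ref{lem:K}. Suppose
that $\partial^\nu$ and $\partial^{\nu'}$ together contain $n$ horizontal and
$m$ vertical derivatives. The first term of \eqref{eq:formula} contributes at
most $C|t|^{-(n+m)/2}$ to the operator norm. The second contributes at most
\[
C|t|^{-(n+m)/2}|t|^{m\kappa}\quad\text{if }n\ge1,\qquad
C|t|^{-m/2}\ell(t)|t|^{m\kappa}\quad\text{if }n=0.
\]
Since $\ell(t)|t|^\kappa$ is bounded on $\Lambda$, this proves \eqref{eq:S1}
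and \eqref{eq:S2}. If $f\in Y_\os$, then $R\overline f=0$ and therefore
$(G^R_t\otimes K(t))\overline f=0$. In the second term we may then replace
$K(t)$ by the operator $g\mapsto K(t)(g-\overline g)$, which gives
\eqref{eq:S3}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
For $0<\tau\le1/2$ and $\operatorname{Re}t>2\tau$ we have
\[
\partial^\nu S(t)\partial^{\nu'}
=\bigl[\partial^\nu S(\tau)\bigr]\,e^{(t-2\tau)A}\,
\bigl[S(\tau)\partial^{\nu'}\bigr].
\]
By Propositions~\ref{prop:known} a) and~\ref{prop:est}, the map
$t\mapsto\partial^\nu S(t)\partial^{\nu'}\in\mathcal L(L^p(\Omega),X)$ is
thus holomorphic for $\operatorname{Re}t>0$, and it decays exponentially as
$t\to+\infty$. Together with \eqref{eq:S1} and \eqref{eq:S3} this proves b).

The operators $G_t\otimes e^{t\Delta_z}$, $t\in\Lambda$, are uniformly
bounded on $X$. As $t\to0+$ they converge strongly to the identity, because
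they do so on the functions $e^{\ii k\cdot x}g(z)$, which span a dense
subspace. By \eqref{eq:S3}, the operators $S(t)$ have the same two properties
on $X_\os$. Since $\theta<\pi/2$ is arbitrary, a) follows; the generator of a
strongly continuous restriction is always the part of the original generator.

Finally, for $f\in X_\os$ and $\delta>0$, part b) gives
\[
t^{1/2}\norm{\nabla S(t)f}
\le C\norm{f-S(\delta)f}+Ct^{1/2}\delta^{-1/2}\norm f.
\]
Letting $t\to0$ and then $\delta\to0$ proves c).
\end{proof}

From now on times and functions are real. Let
\[
Z=\{f\in X_\os:\nabla f\in X,\ f|_{z=-h}=0\}.
\]
Integration from the bottom shows that
$\norm{u(f)}_{L^\infty(\Omega)}\le C\norm{\nabla f}$ for $f\in Z$. In
particular $Z$ is a Banach space with norm $\norm{\nabla f}$. By the
preceding proof, $S(t)\in\mathcal L(L^p(\Omega),Z)$ depends continuously on
$t>0$. For $f,g\in Z$ we have
\begin{equation}\label{eq:N}
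\norm{N(f,g)}\le C\norm{\nabla f}\,\norm{\nabla g},\qquad
\norm{u_j(f)g}_*\le C\norm{\nabla f}\,\norm g_*.
\end{equation}
Moreover $N(f,g)=\sum_{j=1}^3\partial_j(u_j(f)g)$, since $u(f)$ is divergence
free, and $u_3(f)=w(f)$ vanishes at $z=-h$ and $z=0$. We apply \eqref{eq:S1}
and \eqref{eq:S2} to these two forms of $N=N(f,g)$. For $0<t\le1$ this gives
\begin{align}
\norm{S(t)N}_*&\le Ct^{-1/2}\norm{\nabla f}\,\norm g_*,&
\norm{\nabla S(t)N}&\le Ct^{-1}\norm{\nabla f}\,\norm g,\label{eq:SN1}\\
\norm{S(t)N}&\le Ct^{-1/4}\norm{\nabla f}\,\norm{\nabla g},&
\norm{\nabla S(t)N}&\le Ct^{-1/2}\norm{\nabla f}\,\norm{\nabla g}.
\label{eq:SN2}
\end{align}

For $0<T\le1$ put
\[
[v]_T=\sup_{0<t\le T}t^{1/2}\norm{\nabla v(t)},\qquad
\norm v_T=\sup_{0<t\le T}\norm{v(t)}+[v]_T,
\]
and let $E_T$ be the Banach space of all $v\in C((0,T];Z)$ with
$\norm v_T<\infty$. Define
\[
B(f,g)(t)=\int_0^tS(t-s)N(f(s),g(s))\,ds.
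\]

\begin{lemma}\label{lem:B}
There is $M\ge1$, depending only on $p$ and $h$, with the following property.
If $T\le1$, $a\in Y_\os$ and $f,g\in E_T$, then $S(\cdot)a$ and $B(f,g)$
belong to $E_T$, $\norm{S(\cdot)a}_T\le M\norm a$, and
\begin{align}
\sup_{t\le T}\norm{B(f,g)(t)}_*&\le M[f]_T\sup_{t\le T}\norm{g(t)}_*,
\label{eq:B0}\\
\norm{B(f,g)}_T&\le M[f]_T\norm g_T,\label{eq:B1}\\
\norm{B(f,g)}_T&\le M[f]_T\,T^{1/4}\sup_{t\le T}\norm{\nabla g(t)}.
\label{eq:B2}
\end{align}
\end{lemma}

\begin{proof}
The bound for $S(\cdot)a$ is in Theorem~\ref{thm:semigroup} b). The first
estimate in \eqref{eq:SN1} gives \eqref{eq:B0}, because
$\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds$ is a constant. The geometric mean of the
gradient estimates in \eqref{eq:SN1} and \eqref{eq:SN2} yields
\[
\norm{\nabla S(t-s)N(f(s),g(s))}\le C(t-s)^{-3/4}s^{-3/4}[f]_T\norm g_T.
\]
The integral of $(t-s)^{-3/4}s^{-3/4}$ over $(0,t)$ equals $Ct^{-1/2}$, so
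\eqref{eq:B1} follows. The same bound shows that $B(f,g)\in C((0,T];Z)$: one
rescales $(0,t)$ to $(0,1)$ and uses dominated convergence. Finally,
\eqref{eq:B2} follows from \eqref{eq:SN2}, since
\[
\int_0^t\bigl[(t-s)^{-1/4}+t^{1/2}(t-s)^{-1/2}\bigr]s^{-1/2}\,ds
\le Ct^{1/4}.\qedhere
\]
\end{proof}

By a \emph{mild solution} on $(0,T]$ with initial value $a\in Y_\os$ we mean
a function $v\in E_T$ such that
\begin{equation}\label{eq:mild}
v=\Phi(v):=S(\cdot)a-B(v,v)\qquad\text{and}\qquad M[v]_T\le\tfrac12.
\end{equation}
Note that the smallness of $[v]_T$ is part of the definition. The restriction
of a mild solution to a shorter interval $(0,T']$ is again a mild solution.

\begin{proposition}\label{prop:local}
Let $\varepsilon_0=1/(16M^2)$ and $a\in Y_\os$, and assume that
\[
d:=\inf\{\norm{a-a_1}:a_1\in X_\os\}<\varepsilon_0.
\]
Then a mild solution $v$ exists on some interval $(0,T]$. Any two mild
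solutions agree near $t=0$, and
$\limsup_{t\to0+}t^{1/2}\norm{\nabla v(t)}\le4Md$.
\end{proposition}

\begin{proof}
Let $d<\varepsilon\le\varepsilon_0$. By Theorem~\ref{thm:semigroup} a) there
are $a_1\in X_\os$ and $\delta>0$ with $\norm{a-S(\delta)a_1}\le\varepsilon$.
Put $b(t)=S(t+\delta)a_1$. Then $\norm{S(\cdot)a-b}_T\le M\varepsilon$, and
$\norm{\nabla b(t)}$ is bounded for $t>0$. Consider any $T\le1$ so small that
$T^{1/4}\sup_t\norm{\nabla b(t)}\le\varepsilon$, and set
\[
r(v)=\norm{v-b}_T+\varepsilon,\qquad v\in E_T.
\]
Then $[v]_T\le r(v)$. Applying \eqref{eq:B1} to $v-b$ and \eqref{eq:B2} to
$b$, we find $\norm{B(f,v)}_T\le M[f]_T\,r(v)$. Since
$B(v,v)-B(\tilde v,\tilde v)=B(v-\tilde v,v)+B(\tilde v,v-\tilde v)$, it
follows that
\begin{align}
r(\Phi(v))&\le2M\varepsilon+M[v]_T\,r(v),\label{eq:self}\\
\norm{\Phi(v)-\Phi(\tilde v)}_T
&\le M\bigl(r(v)+r(\tilde v)\bigr)\norm{v-\tilde v}_T.\label{eq:contr}
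\end{align}
On the closed ball $\mathcal B=\{v\in E_T:r(v)\le4M\varepsilon\}$ we have
$M[v]_T\le Mr(v)\le1/4$. Hence $\Phi$ maps $\mathcal B$ into itself with
Lipschitz constant at most $1/2$, and its fixed point is a mild solution.

Conversely, by \eqref{eq:self} every mild solution on $(0,T]$ satisfies
$r(v)\le2M\varepsilon+r(v)/2$. So it lies in $\mathcal B$, equals the fixed
point, and obeys $[v]_T\le4M\varepsilon$. This holds for each
$\varepsilon\in(d,\varepsilon_0]$ and all sufficiently small $T$, which
proves the remaining assertions.
\end{proof}

\begin{lemma}\label{lem:reg}
A mild solution $v$ belongs to $C^1((0,T];\lpso)\cap C((0,T];D(A))$ and
solves \eqref{eq:abstract}. As $t\to0+$, $v(t)$ converges to $a$ in
$L^p(\Omega)$, and also in $X$ if $a\in X_\os$.
\end{lemma}

\begin{proof}
Estimate \eqref{eq:S1} holds in a sector, so Cauchy's inequality gives
$\norm{\nabla\partial_sS(s)f}\le Cs^{-3/2}\norm f$ for $0<s\le1$. Hence, for
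$0<s<s+\eta\le1$,
\[
\norm{\nabla(S(s+\eta)-S(s))f}\le C\min\{s^{-1/2},\eta s^{-3/2}\}\norm f
\le C\eta^{1/4}s^{-3/4}\norm f.
\]
Let $0<\tau<t<t+\eta\le T$ and $F=N(v,v)$. By the semigroup law,
\begin{equation}\label{eq:restart}
v(t)=S(t-\tau)v(\tau)-\int_\tau^tS(t-s)F(s)\,ds,
\end{equation}
and therefore
\[
\norm{\nabla v(t+\eta)-\nabla v(t)}\le C\eta^{1/4}
\Bigl((t-\tau)^{-3/4}\norm{v(\tau)}+\sup_{\tau\le s\le T}\norm{F(s)}\Bigr).
\]
In view of \eqref{eq:N}, $\PP F$ is thus H\"older continuous with values in
$\lpso$ on each interval $[\tau,T]$. For an analytic semigroup and a H\"older
continuous inhomogeneity, the variation of constants formula
\eqref{eq:restart} defines a classical solution on $(\tau,T]$, see
\cite[Theorem 4.3.1]{Lunardi}. This proves the first assertion.

Let $\norm\cdot_*$ be $\norm\cdot$ if $a\in X_\os$, and the norm of
$L^p(\Omega)$ otherwise. In both cases $\norm{S(t)a-a}_*\to0$ as $t\to0+$,
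and $q=\limsup_{t\to0+}\norm{v(t)-a}_*$ is finite. Regard
$a_\delta=S(\delta)a\in Z$ as a constant element of $E_T$ and write
\[
v-a=(S(\cdot)a-a)-B(v,a_\delta)-B(v,v-a_\delta).
\]
The first two terms tend to zero as $t\to0+$, the second by \eqref{eq:B2}.
Applying \eqref{eq:B0} to the third term on shrinking intervals gives
$q\le\frac12(q+\norm{a-a_\delta}_*)$. Letting $\delta\to0$ we obtain $q=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pert}]
Put $C_0=\varepsilon_0/2$ and $C_1=4M$. For Theorem~\ref{thm:main} take
$a_2=0$. Since $p>3$, the space $D(A)$ embeds into
$C^{1,\alpha}(\overline\Omega)$ for $0<\alpha<1-3/p$, and hence into $Z$.

\smallskip
\textbf{Step 1:} \textit{Existence.}
We have $d\le\norm{a_2}<\varepsilon_0$. Proposition~\ref{prop:local} gives a
mild solution $v$ on some interval $(0,T]$ with
$\limsup_{t\to0+}t^{1/2}\norm{\nabla v(t)}\le C_1\norm{a_2}$. By
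Lemma~\ref{lem:reg} it solves \eqref{eq:abstract}, attains its initial value
in the required sense, and satisfies $v(T)\in D(A)$. We continue it to
$[T,\infty)$ by Proposition~\ref{prop:known} b). The resulting function lies
in $C((0,\infty);D(A))$, and by \eqref{eq:abstract} its one-sided time
derivatives at $T$ agree. It is therefore a strong solution. It is continuous
in $Z$ for $t>0$ and decays exponentially in $Z$, so
$\norm{v(t)}+t^{1/2}\norm{\nabla v(t)}$ is bounded on $[T,\infty)$ as well as
on $(0,T]$.

\smallskip
\textbf{Step 2:} \textit{Uniqueness.}
Let $\tilde v$ be another strong solution with the stated properties. As
$MC_1C_0=1/8$, we have $\tilde v\in E_T$ and $M[\tilde v]_T\le1/2$ for small
$T$. Being a strong solution, $\tilde v$ satisfies \eqref{eq:restart}.
Letting $\tau\to0$ in $L^p(\Omega)$ shows that it is a mild solution. By
Proposition~\ref{prop:local},
\[
t_0=\sup\{t\ge0:v=\tilde v\text{ on }[0,t]\}>0.
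\]
Suppose that $t_0<\infty$. Then $v(t_0+\cdot)$ and $\tilde v(t_0+\cdot)$ have
the same initial value in $X_\os$ and are bounded in $Z$ near $0$. Hence both
are mild solutions on a short interval. They agree near $0$ by
Proposition~\ref{prop:local}, contrary to the definition of $t_0$.

\smallskip
\textbf{Step 3:} \textit{The pressure.}
Apply $1-\PP$ to the first equation in \eqref{eq:PE}. Since $R\overline v=0$
and $\partial_zv|_{z=0}=0$, this gives
\[
\nabla_H\pi=-R\Bigl(h^{-1}\partial_zv|_{z=-h}+\overline{N(v,v)}\Bigr),
\]
which determines $\pi(t)$ up to a constant. The expression in brackets lies
in $C((0,\infty);C^{0,\alpha}(\T^2))$, because
$v\in C((0,\infty);C^{1,\alpha}(\overline\Omega))$. The boundedness of $R$ on
$C^{0,\alpha}(\T^2)$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:smallp}
Theorems~\ref{thm:main} and~\ref{thm:pert} extend to $1<p\le3$, with any
$\alpha\in(0,1)$ for the pressure, if strong solutions are also required to
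lie in $C((0,\infty);Z)$. Indeed, Proposition~\ref{prop:local} and
Lemma~\ref{lem:reg} were proved for all $p>1$, and with this requirement
Step~2 is unchanged. The local solution satisfies
$v(T/2)\in Z\subset C(\overline\Omega)$. Theorem~\ref{thm:main}, applied with
an arbitrary exponent greater than $3$, gives a global solution starting from
$v(T/2)$. It also belongs to the class for the exponent $p$. By the argument
of Step~2 it agrees with $v(T/2+\cdot)$ on $[0,T/2]$, and so it is the
required continuation of $v$.
\end{remark}

\end{document}
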